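\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\centerline{\Large\bf Six strings determine almost all twisted knots}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We sample knots by choosing a diagram with $n$ twist regions and then choosing large numbers of twists. For all but an exponentially small proportion of the diagrams, and all twist numbers outside finitely many hyperplanes, we show that the Jones polynomial and one quantum $sl(3)$ invariant determine the unoriented knot among all knots with at most $n$ twist regions. In particular they separate it from its mutants in this class, whatever the shape of the tangles involved.

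It follows that the Homfly polynomials of the directed satellites with at most six strings determine almost all of these knots. Those with at most five strings determine almost none.
\end{abstract}

\section{Introduction}

The starting point for this paper is a result of Morton \cite{Morton} on mutant knots which differ by the interchange of two $2$-tangles, each symmetric under a half-twist. He proved that no directed satellite with fewer than six strings tells such knots apart by its Homfly polynomial. He also found pretzel knots for which six strings succeed, by a computer calculation with the $27$-dimensional module over $sl(3)_q$.

All mutants have the same coloured Jones polynomials \cite{MortonTraczyk} and the same Homfly polynomials of $2$-string satellites \cite{LickorishLipson}. Larger satellites separate some of them \cite{MortonCromwell,MortonRyder,Nawata}, but these results concern particular knots or special families. Behind them is the question whether satellites separate knots in general, up to a reversal of orientation, which quantum invariants never see \cite{Kuperberg}. On the negative side, Kelom\"aki, Lacabanne, Tubbenhauer, Vaz and Zhang \cite{Kelomaki} show that invariants which are blind to mutation detect an exponentially small proportion of alternating links.

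Our purpose is to show that the invariant used by Morton gives a positive answer for almost every diagram, once its twist regions are filled generically. Suppose that a reduced diagram with $n$ twist regions contains one particular tangle with three twist regions, which we call a \emph{marker}. The rest of the diagram is arbitrary, and need not be algebraic. Theorem \ref{main} says that the Jones polynomial and the $27$-dimensional $sl(3)$ invariant then determine the knot among all knots with at most $n$ twist regions. The proportion of diagrams with no marker tends to zero exponentially in $n$.

By contrast, almost every diagram also contains a pair of tangles with Morton's symmetry. So the number six is a sharp threshold. In theorem \ref{threshold} the proportion of knots determined by their directed satellites tends to $0$ with five strings and to $1$ with six.

We do not prove that Homfly satellite invariants separate all prime non-satellite knots. The twist numbers are taken large before $n$ is, and we say nothing about special twist numbers or about diagrams without a marker.

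The proof expands each twist region in eigenspaces, as in work of Champanerkar and Kofman \cite{CK}. The Jones polynomial then fixes the diagram up to mutation. The main work is to undo every possible combination of mutations with a single tensor, a commutator in the $27$-dimensional module. We show by hand that this tensor is non-zero. A connectivity argument shows that it appears in every asymmetric tangle, including those built on Conway's polyhedra, and the marker carries it to the invariant of the closed knot.

\section{Twisted knots and their invariants}

\subsection{Templates}

A \emph{template} $D$ is a connected $4$-valent graph in $S^2$ whose vertices, called \emph{boxes}, each carry an axis and a parity. Let $m=(m_1,\dots,m_n)$ be integers with the parities of the boxes. We write $D(m)$ for the link given by putting $m_i$ half-twists along the axis of box $i$, counting right-handed twists as positive. Every knot diagram with $n$ twist regions arises in this way.

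Draw a box with its axis vertical. Its four ends can be paired in three ways, and we use the following names.
\begin{itemize}
\item The pairing $c$ joins the two top ends and joins the two bottom ends.
\item The pairing $u$ consists of two vertical arcs.
\item The pairing $k$ is the one made by the twists. It is $u$ in an even box and the diagonal pairing in an odd box.
\end{itemize}
We call $D$ a \emph{knot template} if using $k$ in every box gives a single curve. It is \emph{reduced} if $n\ge3$ and it satisfies the usual conditions for a prime, twist-reduced diagram:
\begin{itemize}
\item[(R1)] no simple closed curve with boxes on both sides meets $D$ in just two points of edges;
\item[(R2)] no simple closed curve meets $D$ only by crossing two boxes at right angles to their axes.
\end{itemize}

A \emph{tangle} in $D$ is the part inside a circle which crosses four edges. Tangles can be added horizontally or vertically. A box in such a sum is \emph{along} the sum if its axis points in the direction of the sum, and \emph{transverse} otherwise. By (R2), at most one summand is a box along the sum. The three half-turns used in mutation form, with the identity, a group $\mathcal K$. It acts on the ends of a tangle as the Klein group.

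Take the vertical sum of two boxes with horizontal axes, and add to it horizontally an odd box with vertical axis. A copy of this tangle in $D$ is a \emph{marker} if the complementary tangle is not a horizontal sum.

A statement holds for \emph{generic} $m$ if it holds whenever $m$ satisfies no relation $b\cdot m=r$, with $b\ne0$, whose coefficients are integers bounded by some constant depending on $n$. The exceptions lie on finitely many hyperplanes. They make up a proportion $O(1/R)$ of the vectors with $|m_i|\le R$.

\subsection{Satellites and quantum invariants}

Write $J_2(K)$ for the Jones polynomial. Let $V$ be the irreducible $sl(3)$ module given by the partition $4,2$, which has dimension $27$. Write $J_{27}(K)$ for the corresponding quantum invariant of $K$ with zero framing \cite{Turaev}.

A \emph{directed} satellite is one whose pattern is the closure of a tangle with all its inputs at the top. The invariant $J_{27}$ is a linear combination of specialisations of the Homfly polynomials of directed $6$-string satellites \cite{AistonMorton}. The invariant $J_2$ is a specialisation of the Homfly polynomial of $K$ itself.

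\begin{theorem}\label{main}
Let $D$ be a reduced knot template with $n$ boxes which contains a marker, and let $K=D(m)$ with $m$ generic. Suppose that a knot $K'$ has a diagram with at most $n$ twist regions, and that
\[
J_2(K')=J_2(K),\qquad J_{27}(K')=J_{27}(K).
\]
Then $K$ and $K'$ are isotopic as unoriented knots.
\end{theorem}

\begin{corollary}
If in addition the diagram $D(m)$ is alternating, then $J_2$ and $J_{27}$ determine $K$ among all prime alternating knots.
\end{corollary}

\begin{proof}
By Dasbach and Lin \cite{DasbachLin}, the twist number of a prime alternating knot is the sum of the absolute values of the second and penultimate coefficients of its Jones polynomial. So any competitor has a diagram with at most $n$ twist regions.
\end{proof}

The proof of theorem \ref{main} takes up the next two sections.

\section{Knots with the same Jones polynomial}

\subsection{Expanding the twists}

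We use the Kauffman bracket, in which each circle has value $\delta=-A^2-A^{-2}$. Put $f=u-c/\delta$. Then $m$ half-twists have bracket
\[
(-A^{-3})^m\left(c/\delta+(-A^4)^mf\right).
\]
For a set $S$ of boxes, let $E_S$ be the value of the template with $f$ in the boxes of $S$ and $c/\delta$ in the others. This is a Laurent polynomial in $\delta$. Writing $m(S)=\sum_{i\in S}m_i$, we have
\begin{equation}\label{bracket}
\delta J_2(D(m))=\pm A^{w}\sum_S(-A^4)^{m(S)}E_S
\end{equation}
for some integer $w$.

Using $c$ in every box gives a family of disjoint circles. Let $\Gamma$ be the graph with a vertex for each circle and an edge for each box, joining the circles through its top and its bottom. We count a loop of $\Gamma$ both as a cycle and as a block.

\begin{lemma}\label{support}
\begin{itemize}
\item[(a)] In any template, $E_\emptyset$ is a power of $\delta$, and every other $E_S$ is divisible by $\delta^2-1$.
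\item[(b)] In a reduced template, $E_S\ne0$ when $S$ is a block of $\Gamma$, or a block with one edge removed, or the union of two cycles from different blocks.
\end{itemize}
\end{lemma}

\begin{proof}
Exchanging $u$ and $c$ in one box alters the number of circles by one. So any expression containing $f$ vanishes at $\delta=\pm1$, which gives (a).

A minimal edge cut of $\Gamma$ is realised by a simple closed curve which crosses just those boxes, at right angles to their axes. In a reduced template there is therefore no cut with one or two edges. Hence a block with at most one edge removed has no bridge.

The boxes of a block all lie in one complementary region of the $v$ circles. If $T$ lies in a block and has cycle rank $\nu(T)$, then using $u$ in the boxes of $T$ gives $v-|T|+2\nu(T)$ circles, by Euler's formula. For $S$ in a block this yields
\[
E_S=\delta^{v-n}\sum_{T\subset S}(-1)^{|S\setminus T|}\delta^{2\nu(T)} .
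\]
The sum is the flow polynomial of $S$ evaluated at $\delta^2$, and this is monic when $S$ has no bridge.

For two cycles in different blocks the same count holds, with one exception. If the cycles alternate round a common circle, then the term $T=S$ has two circles fewer. So the sum is $(\delta^2-1)^2$ or $1-\delta^2$.
\end{proof}

\begin{proposition}\label{jones}
Let $D$ be a reduced knot template with $n$ boxes and let $m$ be generic. Suppose that $J_2(D(m))=J_2(D'(m'))$, where $D'$ is any knot template with $n'\le n$ boxes. Then $n'=n$. Moreover the boxes of $D'$ can be numbered so that $m'=m$, and so that each choice of $c$ or $u$ in the boxes gives the same number of circles in $D$ as in $D'$.
\end{proposition}

\begin{proof}
Write $O(1)$ for quantities bounded in terms of $n$. There are finitely many templates with at most $n$ boxes, so the exponents of $A$ in all the polynomials $\delta^nE_S$ and $\delta^nE'_{S'}$ are $O(1)$. Multiply \eqref{bracket} by $\delta^n$, and call its non-zero summands \emph{terms}.

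Since $m$ is generic, different terms for $D$ involve powers of $A$ which are far apart. Each must overlap a term for $D'$. So whenever $E_S\ne0$ there is a set $S'$ with
\[
4m(S)=w_0+4m'(S')+O(1),
\]
where $w_0$ does not depend on $S$.

Apply this to the block $B$ containing box $i$, and to $B\setminus i$. We get $m=Lm'+O(1)$ for an $n\times n'$ matrix $L$ with entries $0,\pm1$. If $L$ had rank less than $n$, then $m$ would satisfy a bounded relation. So $n'=n$, the matrix $L$ is invertible, and $m'=L^{-1}m+O(1)$ is generic too. The terms for $D'$ are then also far apart. There is thus a bijection $S\mapsto S'$ under which corresponding terms are equal.

Let $S_0$ correspond to the empty set. The term for $S_0$ is not divisible by $\delta^2-1$, so $S_0$ is empty by lemma \ref{support}(a). Hence $m(S)=m'(S')+O(1)$. Genericity of $m'$ now gives the exact equation $1_SL=1_{S'}$ between row vectors. So each column $b$ of $L$ satisfies $b(S)\in\{0,1\}$ whenever $E_S\ne0$.

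For $i$ in a block $B$ we have $b_i=b(B)-b(B\setminus i)$. If $b(B)=0$, then all these entries are at most $0$, and so they vanish. If $b(B)=1$, then they are at least $0$, so one equals $1$ and the rest vanish. If two blocks each had an entry $1$, a union $S$ of two cycles would have $b(S)=2$. Therefore $L$ is a permutation matrix. Renumber the boxes of $D'$ so that $S'=S$.

Both $E_S$ and $E'_S$ are unchanged by $A\mapsto A^{-1}$. Equality of terms thus forces $4m(S)=w_0+4m'(S)$ exactly. The empty set gives $w_0=0$, and the pairs $B$, $B\setminus i$ give $m'=m$. Then $E'_S=\pm E_S$ with one sign for all $S$, and the empty set shows that this sign is positive. Since $u=f+c/\delta$, all the circle counts agree.
\end{proof}

\subsection{Rearrangements}

Shade the regions of $D$ alternately, and let $G$ be the Tait graph. In each box, one of $c,u$ keeps the corresponding edge of $G$ and the other deletes it. There is a single circle exactly when the edges kept form a spanning tree.

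In proposition \ref{jones}, the spanning trees of the Tait graph $G'$ of $D'$ are therefore the symmetric differences $B\bigtriangleup X$. Here $B$ runs over the spanning trees of $G$, and $X$ is the set of boxes where $c$ has opposite effects in $D$ and $D'$. By (R1) the graph $G$ is $2$-connected, so any two edges can be exchanged in some spanning tree. All the spanning trees of $G'$ have the same size, so $X$ contains both of these edges or neither. After changing the shading of $D'$ if necessary, $X$ is empty. Thus $G$ and $G'$ have the same cycle matroid, with the same axes.

We use two classical facts. Tutte's canonical decomposition of a $2$-connected graph into cycles, bonds and $3$-connected pieces depends only on its cycle matroid \cite{CE}. A $3$-connected planar graph is determined by its matroid, and has a unique embedding up to homeomorphism of $S^2$ \cite{Whitney}.

Call a $4$-valent plane graph a \emph{polyhedron} if its Tait graph is simple and $3$-connected with at least four vertices. A polyhedron has at least six vertices, and any cut with at most four edges cuts off a single vertex. In this language, every tangle $F$ in $D$ is of exactly one of the following kinds. The same list defines, by induction, what we mean by a \emph{rearrangement} $F'$ of $F$.
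\begin{enumerate}
\item $F$ is a single box. Then $F'=F$.
\item $F$ is a horizontal or vertical sum of tangles $F_1,\dots,F_r$, with $r\ge2$, none of which is a sum in the same direction. Then $F'$ is a sum, in that direction, of rearrangements $F_i'$ taken in any order.
\item $F$ is given by removing one vertex of a polyhedron and substituting tangles $F_i$ for the others. Then $F'$ is given by substituting rearrangements $F'_i$ in the same places, and applying some $\sigma\in\mathcal K$ to the whole.
\end{enumerate}

Suppose that $D=M\cup F$, where $M$ is a marker. The condition on $F$ ensures that the circle round $M$ belongs to the canonical decomposition. By the two facts above, $D'=M'\cup F'$ for rearrangements $M'$ and $F'$. The four rearrangements of $M$ are its images under $\mathcal K$. After a rotation of $S^3$ we therefore have
\begin{equation}\label{split}
D=M\cup F,\qquad D'=M\cup F' .
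\end{equation}

\section{Rearrangements with different $sl(3)$ invariants}

\subsection{Use of the $27$-dimensional module}

The classical module $V$ has a real form with a positive definite invariant inner product. We use this to identify $V$ with its dual. Naming irreducible modules by their dimensions, we have
\begin{align*}
S^2V&=1+8+27+27+28+\overline{28}+35+\overline{35}+64+125,\\
\Lambda^2V&=8+10+\overline{10}+27+35+\overline{35}+64+81+\overline{81}.
\end{align*}
Normalise the Casimir operator to have value $8$ on $V$. Its three largest eigenvalues on $V\otimes V$ are $24,20,18$, with eigenspaces $125$, $81+\overline{81}$ and $28+\overline{28}$. Let $p_0,p_1,p_2$ be the projections onto these. The flip of $V\otimes V$ acts as $\pm1$ on each of the three.

An operator on $V\otimes V$, acting along the axis of a box, is a tensor with one index at each end of the box. Let $U_i$ be the span of the spectral projections of the Casimir operator in box $i$, composed with the flip if the box is odd. For either parity, $U_i$ contains $p_0,p_1,p_2$ and the tensors of the pairings $k$ and $c$. All its elements are invariant under $\mathcal K$.

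Contraction along the edges gives a multilinear form $Z_D$ on the spaces $U_i$. For a tangle $F$ it gives a multilinear map $Z_F$ with values in $V^{\otimes4}$.

\begin{lemma}\label{limit}
Let $D'$ be obtained from a knot template $D$ by mutations. If $Z_D\ne Z_{D'}$, then $J_{27}(D(m))\ne J_{27}(D'(m))$ for generic $m$.
\end{lemma}

\begin{proof}
In the quantum theory a full twist acts as $q^{C-16}$ on a summand with Casimir value $C$. Its spectral projections reduce to the classical ones at $q=1$. Write $m_i=\varepsilon_i+2j_i$ with $\varepsilon_i\in\{0,1\}$, and expand the $j_i$ full twists in each box. The diagrams $D(m)$ and $D'(m)$ have the same writhe. So the difference of the invariants is a power of $q$ times
\[
\sum_{C_1,\dots,C_n}G_{C_1\cdots C_n}\,q^{\,j_1C_1+\dots+j_nC_n}.
\]
The coefficients $G$ are rational functions of $q^{1/2}$ which do not depend on $j$. At $q=1$ they are the values of $Z_D-Z_{D'}$ on the spanning elements of the $U_i$, so they are not all zero. If the sum vanishes, two non-zero summands have the same degree. This is a bounded relation for $m$.
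\end{proof}

Now draw a box with its axis vertical, and read $p_j$ as an operator $\tilde p_j$ from the two left ends to the two right ends. These operators are real and symmetric, and they commute with $sl(3)$ and with the flip.

\begin{lemma}\label{commutator}
The operators $\tilde p_0,\tilde p_1,\tilde p_2$ do not all commute.
\end{lemma}

\begin{proof}
Let $\lambda$ be the highest weight of $V$, and let $v_+,v_-$ be highest and lowest weight vectors. Since $v_+\otimes v_-$ generates $V\otimes V$, the map $\phi\mapsto\phi(v_+\otimes v_-)$ embeds $\mathrm{Hom}_{sl(3)}(V\otimes V,V)$ in the zero weight space $V[0]$, as in \cite{PRV}. Both have dimension $3$, and we identify them.

Let $\alpha_1,\alpha_2$ be the simple roots and put $\alpha_3=\alpha_1+\alpha_2$. Let $e_i,f_i$ be standard generators of the corresponding copies of $sl(2)$, and let $\kappa_i$ be the action of $f_ie_i$ on $V[0]$. The weights $0,\alpha_i,2\alpha_i$ have multiplicities $3,2,1$. So each $\kappa_i$ is self-adjoint with eigenvalues $0,2,6$, and the Casimir operator gives $\kappa_1+\kappa_2+\kappa_3=8$.

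Let $z_0,z_1,z_2$ be eigenvectors of $\kappa_3$ with eigenvalues $0,2,6$. The Weyl element $\omega$ of $\alpha_3$ acts on $z_j$ as $(-1)^j$ and conjugates $\kappa_1$ to $\kappa_2$. It also sends $v_+\otimes v_-$ to $v_-\otimes v_+$. So the maps $\phi$ which factor through $S^2V$ form the plane $H$ spanned by $z_0$ and $z_2$.

We claim that the operators
\begin{equation}\label{forms}
1,\qquad\kappa_1+\kappa_2,\qquad\kappa_1^2+\kappa_2^2
\end{equation}
give linearly independent symmetric forms on $H$. The second is diagonal, with entries $8$ and $2$. The operator $\Delta=\kappa_1-\kappa_2$ anticommutes with $\omega$, so it sends $z_0$ and $z_2$ to multiples of $z_1$. Neither multiple is zero, since otherwise $\kappa_1$ would have eigenvalue $4$ or $1$. Hence $2(\kappa_1^2+\kappa_2^2)=(\kappa_1+\kappa_2)^2+\Delta^2$ has a non-zero off-diagonal entry, and the claim follows.

Suppose that the $\tilde p_j$ commute. Their actions on $H$ then span a space of dimension at most $2$. So there is a non-zero element $\sum t_{ab}\,\phi_a\otimes\phi_b$ of $S^2H$, with $a,b\in\{0,2\}$ and $\phi_a$ corresponding to $z_a$, such that the tensor
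\[
T(x_1,x_2,x_3,x_4)=\sum t_{ab}\,\langle\phi_a(x_1\otimes x_2),\phi_b(x_3\otimes x_4)\rangle
\]
is orthogonal to $p_0,p_1,p_2$. Here $x_1,x_3$ are at the top ends and $x_2,x_4$ at the bottom.

Read vertically, $T$ acts as a scalar $s_{j,i}$ on the summand of highest weight $2\lambda-j\alpha_i$, for $j=0,1,2$ and $i=1,2$. Orthogonality says that $s_{j,1}+s_{j,2}=0$ for each $j$. Consider the number
\[
T(f_i^jv_+,\,v_-,\,v_+,\,e_i^jv_-).
\]
It is a linear combination of $s_{0,i},\dots,s_{j,i}$. The coefficients are computed in the tensor square of the $3$-dimensional $sl(2)$ module generated by $v_+$, so they do not depend on $i$. The sum of these numbers over $i=1,2$ is therefore zero.

On the other hand, since $f_iv_-=e_iv_+=0$, the same number equals
\[
\sum t_{ab}\langle f_i^jz_a,e_i^jz_b\rangle=(-1)^j\sum t_{ab}\langle z_a,f_i^je_i^jz_b\rangle .
\]
As $f_i^2e_i^2=\kappa_i(\kappa_i-2)$ on $V[0]$, the matrix $(t_{ab})$ annihilates all three forms \eqref{forms}. It is then zero, which is a contradiction.
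\end{proof}

Fix a non-zero commutator $[\tilde p_a,\tilde p_b]$. It vanishes on $\Lambda^2V$, which has no repeated summand. As a tensor it is thus symmetric in its two left indices and in its two right indices, and it changes sign when the two pairs are exchanged.

Call a pairing of four ends a \emph{direction}. Placing the commutator with its left and right pairs on the pairs of a direction $d$ gives a tensor $T_d$, defined up to sign. Each $\sigma\ne1$ in $\mathcal K$ fixes one of the three tensors $T_d$ and negates the other two. Write $\pi$ for the orthogonal projection of $V^{\otimes4}$ onto their span. It commutes with all permutations of the ends.

\subsection{Reducing a tangle}

The map $Z_F$ does not use the embedding of $F$ in the plane. So in this subsection a tangle is an abstract $4$-valent graph with four free ends, and with two distinct pairings $k,c$ at each box. Joining the free ends at an extra vertex, the \emph{root}, closes it up.

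A tangle is \emph{prime} if its closure is $4$-edge-connected. It is \emph{clean} if using $k$ everywhere gives two arcs and no closed curve. Every tangle in a reduced knot template is prime and clean.

A \emph{reduction} replaces some boxes by their pairings $k$ or $c$, and discards any closed curves which have no boxes on them. Up to a power of $27$, this amounts to fixing some arguments of $Z_F$.

A box of a clean tangle is \emph{mixed} if both arcs pass through it. A prime clean tangle has a mixed box. A tangle stays clean when any box is replaced by $k$, or a mixed box by $c$.

A \emph{$d$-sum} is a chain of tangles joined by pairs of edges, with the two pairs of $d$ at its two extremes. The two pairings other than $d$ are its \emph{through} pairings. A summand box is along the sum if its pairing $c$ is $d$, and transverse otherwise.

We say that $d$ is \emph{visible} in $F$ if some reduction of $F$ is a $d$-sum of two transverse boxes. Put $p_a,p_b$ in these two boxes, then put $p_b,p_a$, and subtract. This shows that
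\begin{equation}\label{visible}
\mbox{if $d$ is visible in $F$, then $T_d$ lies in the span of the values of $Z_F$.}
\end{equation}

Only two of the three pairings are available at a box. The next lemma shows that this is enough to preserve connectivity. Its parts are analogues of Tutte's linking theorem and of Bixby's lemma \cite{Bixby}; compare \cite{Oum}. Call a $4$-valent graph \emph{polyhedral} if it has at least five vertices and every cut with at most four edges cuts off a single vertex. Such a graph is simple.

\begin{lemma}\label{link}
Let $w$ be a vertex of a $4$-valent graph.
\begin{itemize}
\item[(a)] If two other vertices are joined by four edge-disjoint paths, then this remains true for at least two of the three replacements of $w$ by a pairing.
\item[(b)] If the graph is polyhedral, then at least two of the three replacements give a graph in which every cut with at most four edges has a side with at most two vertices.
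\end{itemize}
\end{lemma}

\begin{proof}
All cuts have even size. Put $r=2$ in (a) and $r=4$ in (b). A pairing which fails gives a partition $X,Y$ of the vertices other than $w$, forming a cut with at most $r$ edges after the replacement. In (a) it separates the two given vertices, and in (b) each side has at least three vertices.

In the original graph the cuts round $X$ and round $Y$ have at least $r+2$ edges. So there are exactly $r$ edges between $X$ and $Y$, and $w$ sends one pair of the pairing to $X$ and the other to $Y$.

Suppose that a second pairing fails, with partition $X',Y'$. Each of the four corners $X\cap X'$, $X\cap Y'$, $Y\cap X'$, $Y\cap Y'$ receives one edge from $w$. By submodularity, the cuts round two opposite corners have at most $2r+2$ edges in total.

In (a), the two given vertices lie in opposite corners, which need at least $8$ edges. In (b), one corner in each opposite pair has a cut with at most four edges, and so is a single vertex. These two corners make up one of $X,Y,X',Y'$, which then has only two vertices. Both cases are contradictions.
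\end{proof}

By part (a), a prime tangle can be reduced to any chosen one of its boxes, with the four ends of that box running to the four free ends. One more replacement then gives a through pairing for any prescribed direction.

Call a tangle \emph{$d$-plain} if it is a $d$-sum of one or more boxes, all along the sum. In a $d$-plain tangle the two ends in a pair of $d$ meet the same box.

\begin{lemma}\label{onebox}
A prime clean tangle which is not $d$-plain reduces to a single box transverse to $d$. Hence $d$ is visible in a $d$-sum of two such tangles.
\end{lemma}

\begin{proof}
Suppose that there is no such reduction. In what follows, any box not mentioned is replaced by $k$. Keeping a single mixed box shows that every mixed box has $c=d$. So the two arcs $\alpha,\beta$ can be oriented from one pair of $d$ to the other, and at each mixed box $c$ joins the two incoming edges.

Suppose that two mixed boxes occur in opposite orders on $\alpha$ and $\beta$. Replace one of them by $c$. The pairing $c$ of the other now joins the two ends of $\alpha$, so that box is transverse.

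Suppose next that some box is not mixed. By primeness there is then such a box $s$, say on $\alpha$, with a mixed box $a$ between its two passages. There are two possibilities for the pairing $c$ at $s$. If it joins the two edges leading to the ends of $\alpha$, replace $a$ by $c$; this leaves $s$ transverse. Otherwise replace $s$ by $c$; this reverses the passage of $\alpha$ through $a$, and leaves $a$ transverse.

So all the boxes are mixed, and they occur in the same order on the two arcs. The tangle is then $d$-plain.
\end{proof}

\begin{lemma}\label{two}
At least two directions are visible in a clean tangle whose closure is polyhedral.
\end{lemma}

\begin{proof}
We use induction on the number of vertices of the closure. Let $v$ be the root.

\smallskip
\emph{Five vertices.} The closure is the complete graph on $v,1,2,3,4$. Describe a pairing at box $i$ by the box which it pairs with $v$. This gives functions $k(i)$ and $c(i)$. No three boxes have the same value of $k$, and $k$ is not an involution, since either would give a closed curve.

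Write $\{i,j,l,l'\}=\{1,2,3,4\}$. We claim that the direction $ij|ll'$ is visible when
\[
j\in\{k(i),c(i)\},\qquad c(j)\ne i,\qquad k(l)\mbox{ and }k(l')\mbox{ are not both }j .
\]
Indeed, replace $i$ by the pairing which joins $v$ to $j$. The result is a sum, in this direction, of the box $j$ and a tangle with boxes $l,l'$. The second condition makes $j$ transverse. The third makes the other summand clean, and it is not plain. So lemma \ref{onebox} applies.

Now take any $i$ and put $j=k(i)$. If $c(j)\ne i$, the claim applies. If $c(j)=i$, it applies with $i$ and $j$ exchanged, unless $k(l)=k(l')=i$. Apart from this exception, then, the direction pairing $i$ with $k(i)$ is visible.

If the exception occurs for $i$, then it does not occur for $l$ or $l'$, since only $j$ can be sent to them by $k$. So the directions pairing $i$ with $l$ and with $l'$ are both visible. If the exception never occurs, we again have two directions, because $k$ is not an involution.

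\smallskip
\emph{Six vertices.} The closure is an octahedron. Let $w$ be opposite to $v$, and let $1,2,3,4$ lie in order round the equator. Call a pairing \emph{straight} if it joins opposite neighbours. Replacing a box by its straight pairing gives the complete graph on five vertices. By the first case we may assume that $k$ is never straight, and that $c$ is not straight at any mixed box.

If $w$ is mixed, its pairings $k$ and $c$ are $12|34$ and $14|23$. Each gives a sum, in the corresponding direction, of two clean tangles which are not plain. So both directions are visible.

Otherwise one arc $\alpha$ passes twice through $w$, and so meets every box. The other arc avoids $w$ and never goes straight, so it meets just two boxes, say $3$ and $4$. In the notation used above, $k(3)=4$ and $k(4)=3$. These boxes are mixed, so $c(3)=2$ and $c(4)=1$. We cannot have both $c(2)=3$ and $c(1)=4$, since then $k(2)=1$, $k(1)=2$ and $\alpha$ would avoid $w$. By symmetry suppose that $c(2)\ne3$.

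Replace $4$ by $k$. This gives a sum, in the direction $12|34$, of the transverse box $3$ and a clean tangle $N$ with boxes $2,w,1$. The tangle $N$ is not plain for this sum, so $12|34$ is visible. But $N$ is itself a sum in another direction. Its summands are the box $2$, which is transverse, and a tangle with boxes $w,1$, which is clean and not plain. This direction is visible in $N$. Replacing $3$ by a through pairing turns it into a second visible direction.

\smallskip
\emph{Seven or more vertices.} Choose a mixed box. By lemma \ref{link}(b) we can replace it by $k$ or by $c$ so that every cut with at most four edges has a side with at most two vertices. The tangle is still clean. Its closure has no loops and at most two doubled edges, which are disjoint.

Shrink each doubled edge to a vertex. In the resulting graph every cut with at most four edges cuts off a single vertex. No $4$-valent graph on four vertices has this property, so the graph is polyhedral.

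The shrinking can be done by reduction. A doubled edge away from the root forms a clean tangle with two boxes. We keep a mixed box of it and replace the other by $k$. A doubled edge at the root displays our tangle as the sum of a box and a smaller clean tangle. We replace the box by a through pairing, and keep the pairings $k,c$ of the smaller tangle. Induction now gives two visible directions.
\end{proof}

\subsection{Completing the proof}

The following result needs no marker.

\begin{proposition}\label{tangles}
Let $F$ be any tangle in a reduced knot template, and let $F'$ be a rearrangement of $F$. If $\pi Z_F=\pi Z_{F'}$, then $F(m)$ and $F'(m)$ are isotopic, with ends fixed, for all $m$.
\end{proposition}

\begin{proof}
First note that $Z_F$ and $Z_{F'}$ agree, and are invariant under $\mathcal K$, whenever all the boxes but at most one are replaced by pairings. Invariance holds because it holds for pairings and for the elements of each $U_i$. Agreement follows by induction on the definition of a rearrangement, since in a sum the three pairings commute with every $sl(3)$-invariant tensor which is fixed by $\mathcal K$.

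We now use induction on the number of boxes. There is nothing to prove for a single box.

Suppose that $F$ is a $d$-sum of $F_1,\dots,F_r$. At most one summand is a box along the sum. If there is one, move it to the left in both $F$ and $F'$ by flypes. This changes neither the isotopy classes nor the maps $Z$, and $F'$ remains a rearrangement of $F$. None of the other summands is $d$-plain.

Suppose that two of these occur in opposite orders in $F$ and $F'$. Reduce them to transverse boxes by lemma \ref{onebox}, and reduce the rest to through pairings. Make the same choices in $F'$, and put $p_a,p_b$ in the two remaining boxes. By the first paragraph, $Z_F-Z_{F'}$ then takes a value which is a non-zero multiple of $T_d$. This is a contradiction, so the order of the summands is the same.

Reducing all the summands but $F_i$ to through pairings now gives $\pi Z_{F_i}=\pi Z_{F'_i}$, and induction applies to each summand.

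Suppose instead that $F$ is built on a polyhedron, and that $F'$ uses $\sigma\in\mathcal K$. In each $F_i$ keep one mixed box and replace the others by $k$. This gives a clean tangle $F_0$ with polyhedral closure. The same choices in $F'$ give the map $\sigma Z_{F_0}$. Hence $\sigma$ fixes the values of $\pi Z_{F_0}$. By lemma \ref{two} and \eqref{visible}, it fixes two of the tensors $T_d$. So $\sigma=1$.

For each $i$, lemma \ref{link}(a) gives pairings at the other boxes of $F_0$ which lead the ends of $F_i$ to the free ends. These give $\pi Z_{F_i}=\pi Z_{F'_i}$, and induction applies again.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By proposition \ref{jones} we have $K'=D'(m)$, with $D$ and $D'$ as in \eqref{split}. There are finitely many possibilities for $D'$, so lemma \ref{limit} gives $Z_D=Z_{D'}$. Thus every value of $Z_F-Z_{F'}$ is orthogonal to every value of $Z_M$.

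All three directions are visible in the marker $M$. The horizontal direction is visible by lemma \ref{onebox}. The vertical sum in $M$ consists of two transverse boxes. The third box is odd, so its pairings $k$ and $c$ are the two horizontal through pairings. They carry the vertical sum to the other two directions.

It follows from \eqref{visible} that $\pi Z_F=\pi Z_{F'}$. Proposition \ref{tangles} completes the proof.
\end{proof}

\section{Five strings against six}

We now show that the hypothesis of theorem \ref{main} holds for almost all templates, and that six strings cannot be replaced by five.

\begin{theorem}\label{threshold}
There is a constant $\theta<1$ such that all but a proportion $O(\theta^n)$ of the reduced knot templates $D$ with $n$ boxes have the following properties, for generic $m$.
\begin{itemize}
\item[(a)] The Homfly polynomials of the directed satellites with at most six strings determine $D(m)$ among the unoriented knots with at most $n$ twist regions.
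\item[(b)] Some different knot with $n$ twist regions has the same Homfly polynomial as $D(m)$ for every directed satellite with at most five strings.
\end{itemize}
\end{theorem}

Let $X$ be a clean tangle built from boxes by sums, with at most one box along each sum. Remove a vertex of the octahedron, put $X$ at the opposite vertex, and put boxes at the four vertices of the equator. The pairings $k$ in these boxes can be chosen to permute the ends of $X$ by any one of $(12)$, $(23)$ and $(1234)$ without making a closed curve. This gives three clean tangles, one joining its ends in each of the three possible ways. Call each of them a \emph{mounting} of $X$.

The next proof follows the method of Bender, Gao and Richmond \cite{BGR}.

\begin{lemma}\label{pattern}
The proportion of reduced knot templates with $n$ boxes which contain no mounting of $X$ tends to zero exponentially.
\end{lemma}

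\begin{proof}
We may count templates with a distinguished end of a box, as this changes the counts by a factor $O(n)$. Let $a_n$ be their number, and let $a_n'$ be the number with no mounting. Pretzel templates show that $a_n>0$ for $n\ge3$. The sequence $a_n$ grows at most exponentially, as does the number of plane graphs.

Take two such templates, remove their distinguished boxes, and insert the resulting tangles at opposite vertices of an octahedron. The pairings on the equator can be chosen to give a knot. For if there are several curves, two of them meet at a box of the equator, and a change of pairing there joins them. The result is reduced. A removed box has four possible labels, so $a_{p+r+2}\ge a_pa_r/16$. By Fekete's lemma, $a_n^{1/n}$ has a finite limit $\mu$.

Let a mounting have $s+1$ boxes, and let $n$ be large. In a template with no mounting, choose $j$ boxes other than the distinguished one. Replace each by a mounting which joins its ends in the same way. We obtain a reduced knot template with $n+sj$ boxes. By uniqueness of the canonical decomposition, its only mountings are the ones inserted. So it determines the original template and the chosen boxes, up to their axes. Hence
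\[
\binom{n-1}{j}a'_n\le 2^ja_{n+sj}.
\]
Take $j=\lfloor\epsilon n\rfloor$. Then $\limsup (a'_n)^{1/n}\le\mu\,(2\epsilon\mu^s)^{\epsilon}$, which is less than $\mu$ for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of theorem \ref{threshold}]
Let $M$ be the three-box tangle used to define a marker, with all its boxes odd. Let $Y$ be the horizontal sum of three odd boxes with vertical axes, with an even box with horizontal axis added below it. Both tangles are clean. By lemma \ref{pattern} we may assume that $D$ contains a mounting of each. For large $n$ these are disjoint.

A mounted copy of $M$ is a marker, so theorem \ref{main} gives (a).

In $Y$, one arc passes twice through the three odd boxes, in the same direction both times. Let $D'$ be given by interchanging two adjacent ones. The two tangles interchanged have parallel strings, and each is symmetric under the half-turn about the direction of the sum. Theorem 1 of \cite{Morton}, with the remark that follows it, says that such an interchange preserves the Homfly polynomial of every directed satellite with fewer than six strings.

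It remains to see that $D(m)$ and $D'(m)$ are different. Regard the marker as one vertex and the pair of boxes as another. By lemma \ref{link}(a), all the other boxes can be replaced by pairings so that these two vertices are joined by four edges. Put $p_a,p_b$ in the pair of boxes. The difference $Z_D-Z_{D'}$ is then a non-zero multiple of the inner product of $Z_M$ with some $T_d$. This does not vanish identically, because $d$ is visible in $M$. By lemma \ref{limit}, the two knots have different invariants $J_{27}$ for generic $m$.
\end{proof}

\begin{remark}
The marker is used only to see all three tensors $T_d$ from outside the rest of the diagram. Lemma \ref{two} supplies just two of them for a general polyhedral tangle. We do not know whether theorem \ref{main} holds for every reduced knot template.
\end{remark}

\end{document}
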